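\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\av}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}
\title{Algebraic tails in the dynamics of supercooled liquids near an amorphous wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically how far a wall of frozen equilibrium particles
perturbs the relaxation of a supercooled liquid. In Phys. Rev. E {\bf 89},
052311 (2014), the logarithm of the relaxation time was described by an
exponential profile whose decay length saturates near the mode-coupling
temperature. For Brownian particles with finite-range pair forces, we prove
that in three dimensions this profile is bounded below by a tail of order
$1/z$, where $z$ is the distance from the wall. The bound extends to distances
of order $\tau^{1/3}$, with $\tau$ the bulk relaxation time, and its
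prefactors depend on the liquid through two static quantities only. As long as
these stay bounded, any exponential that envelops the profile has a decay
length diverging at least as $\tau^{1/3}/\ln\tau$, so that saturation
can only be a property of the region close to the wall. In two dimensions
the lower bound decays logarithmically. Finally, we use a continuum model to
estimate the amplitude of the tail and to relate it to the anisotropy seen in
simulations.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Freezing part of an equilibrium configuration is a widely used way of
measuring length scales in supercooled liquids, because it perturbs the
dynamics while leaving averaged static properties unchanged. When the frozen
particles form a wall, the relaxation time $\tau_s(z)$ at distance $z$ is
usually compared with its bulk value $\tau_s^b$ through the empirical form
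\cite{Scheidler}
\begin{equation}
\ln[\tau_s(z)/\tau_s^b] \simeq B\,e^{-z/\xi_{\rm dyn}} .
\label{eq:ansatz}
\end{equation}
Kob, Rold\'an-Vargas and Berthier found that for harmonic spheres
$\xi_{\rm dyn}$ has a maximum near the mode-coupling temperature $T_c$
\cite{Kob}. Hocky, Berthier, Kob and Reichman then showed that it saturates in
the Kob-Andersen (KA) mixture, where the profiles at low temperature fall on a
common curve \cite{Hocky}. They also observed a slower decay at large $z$,
and a difference between parallel and perpendicular relaxation that persists
to the center of the box. Both studies anticipated that
$\xi_{\rm dyn}$ should grow again at lower temperatures.

Non-monotonic lengths have since been reported near a wall of trapped colloids
\cite{Nagamanasa}, beneath free surfaces \cite{Peng}, and in the bulk
$\beta$-relaxation regime \cite{Laudicina}, and the meaning of the wall length
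has been debated \cite{FlennerComment,Das}. Equation~(\ref{eq:ansatz})
has itself been questioned. An approximate theory of activated hopping, in
which an interface modifies the elastic part of the barrier, predicts a
power-law tail \cite{Phan,Ghanekarade}, and such a tail has been seen in
simulations of free surfaces \cite{Ghanekarade}. Long-wavelength fluctuations
are also known to affect relaxation in two dimensions
\cite{Shiba,Illing,Vivek} and in slits \cite{Yang}.

Much less is known exactly. Montanari and Semerjian proved for lattice models
in $d$ dimensions that the static point-to-set length grows at least as
$(\ln\tau)^{1/d}$ with the relaxation time $\tau$ \cite{Montanari}. Szamel and
Flenner used a Bogoliubov inequality to show that an ideal glass, described by
replicas, has long-range correlations \cite{Szamel}. To our knowledge, no
lower bound on the dynamic profile near a wall has been derived from the
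equations of motion of a liquid.

In this work we derive such a bound for Brownian dynamics. It shows that slow
relaxation forces the profile to have an algebraic tail, whose range
grows as a power of $\tau$. No mechanism of relaxation, elastic description or
ideal glass state is assumed. The argument combines the integration by parts
behind Mermin's theorem \cite{Mermin} with the variational comparison of
reversible dynamics \cite{Peskun}. The new ingredient is a trial function that
depends on the stress frozen into the wall.

We define the dynamics and observables in Sec.~\ref{sec:methods}, and state
and prove the bound in Sec.~\ref{sec:overlap}. Section~\ref{sec:perppar}
treats a continuum model and compares it with Ref.~\onlinecite{Hocky}.
Section~\ref{sec:conclusions} discusses what the results do and do not imply.

\section{Models and Methods}
\label{sec:methods}

We consider $N$ particles, of one or several species, at density $\rho$ in a
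periodic cubic box of side $L$, with $d=2$ or $3$. The pair potentials are
continuous, piecewise smooth and zero beyond $r_{\rm cut}$. They are either
Lipschitz or have an inverse-power repulsive core. This covers the three
liquids of Ref.~\onlinecite{Hocky}. Canonical averages at temperature
$T=1/\beta$ are written $\langle\cdots\rangle$. The particles obey
\begin{equation}
d\vec{x}_j=\beta D_0\vec{F}_j\,dt+\sqrt{2D_0}\,d\vec{w}_j ,
\end{equation}
where $\vec{F}_j$ is the force on particle $j$ and the $\vec{w}_j$ are
independent Wiener processes.

To create a wall in a region $W$, we draw an equilibrium configuration and fix
the particles that lie in $W$. The others are reflected at the boundary of $W$,
as in Ref.~\onlinecite{Kob}. This dynamics is reversible with respect to the
Gibbs measure. We observe a cubic cell of side $l$ centered at the origin, and
freeze the half of the box
\begin{equation}
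W_z=\{\vec{r}:\ -z-L/2\le r_d\le -z\},
\end{equation}
with $l/2\le z\le L/4$. Freezing only a layer of thickness $r_{\rm cut}$ at each
face of $W_z$ would give the same dynamics in the cell. A single wall is
recovered for $L\to\infty$.

Let particle 1 be chosen at random, and let $f_{\vec{y}}$ be 1 if it lies in
the cell centered at $\vec{y}$ and 0 otherwise. We write
$\av{\cdots}=(L/l)^d\langle\cdots\rangle$, so that $\av{f_{\vec{y}}}=1$. The
self-overlap of Ref.~\onlinecite{Hocky}, averaged over walls, is
$q_s(z,t)=\av{f_{\vec{0}}(0)f_{\vec{0}}(t)}$. We use its exponential time
average,
\begin{equation}
Q(z,\tau)=\int_0^\infty\frac{dt}{\tau}\,e^{-t/\tau}q_s(z,t),
\label{eq:Q}
\end{equation}
and call $Q^b(\tau)$ the same quantity without a wall. Relaxation times are
defined by a fixed threshold $0<q<1$, for instance $q=0.2$:
\begin{equation}
Q(z,\tau_s(z))=Q^b(\tau_s^b)=q .
\label{eq:taudef}
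\end{equation}
This differs from the definition of Ref.~\onlinecite{Hocky} by the
smoothing in Eq.~(\ref{eq:Q}).

For any frozen region $W$ and any cell, the time-averaged overlap is
$Q_W[f]=\av{f(1-\tau\mathcal{L}_W)^{-1}f}$, where the generator
$\mathcal{L}_W$ is self-adjoint and non-positive. Completing the square gives
\begin{eqnarray}
Q_W[f]&=&\sup_\psi\Big\{2\av{f\psi}-\av{\psi^2}\nonumber\\
&&\qquad-D_0\tau\,\av{\textstyle\sum_{j:\,\vec{x}_j\notin W}|\nabla_j\psi|^2}\Big\}.
\label{eq:var}
\end{eqnarray}
The trial function $\psi$ must have a square-integrable gradient in the mobile
coordinates. It may depend in any square-integrable way on the identities and
positions of the frozen particles. Enlarging $W$ admits more trial functions and
removes terms from the sum, so
\begin{equation}
W'\subset W\quad\Rightarrow\quad Q_{W'}[f]\le Q_W[f].
\label{eq:mono}
\end{equation}
In particular the excess overlap
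\begin{equation}
\Delta(z,\tau)=Q(z,\tau)-Q^b(\tau)
\end{equation}
is never negative.

Two static quantities will appear. The first is
$\nu=\rho\max g(\vec{r})+(2r_{\rm cut})^{-d}$, where $g$ is the pair
correlation function. By its definition,
\begin{equation}
\av{f_{\vec{y}}\textstyle\sum_j\chi(\vec{x}_j)}\le\nu\int\chi\,d\vec{r}
\label{eq:nu}
\end{equation}
whenever $0\le\chi\le1$ and $\int\chi\,d\vec{r}\ge(2r_{\rm cut})^d$. The second
measures fluctuations of the microscopic pressure tensor \cite{Irving},
\begin{eqnarray}
\Pi_{\alpha\gamma}(\vec{r})&=&T\delta_{\alpha\gamma}\sum_j\delta(\vec{r}-\vec{x}_j)\\
&&+\sum_{i<j}F_{ij,\alpha}\,x_{ij,\gamma}\int_0^1\!du\,
\delta(\vec{r}-\vec{x}_j-u\vec{x}_{ij}),\nonumber
\end{eqnarray}
where $\vec{x}_{ij}=\vec{x}_i-\vec{x}_j$ and $\vec{F}_{ij}$ is the force of $j$
on $i$. Set $\delta\Pi=\Pi-\langle\Pi\rangle$, and let
$\langle\cdots\rangle_{\vec{y}}$ be the average given $\vec{x}_1=\vec{y}$. We
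define $M$ as the smallest constant such that
\begin{equation}
\Big\langle\Big(\int\chi\,\delta\Pi_{\alpha\gamma}\,d\vec{r}\Big)^2\Big\rangle_{\vec{y}}
\le TM\int\chi^2\,d\vec{r}
\label{eq:M}
\end{equation}
for each component and all bounded $\chi$ that vanish within $r_{\rm cut}$ of
$\vec{y}$. Thus $M$ is an instantaneous modulus. For a shear component and
nearly uniform $\chi$, the corresponding ratio is the fluctuation formula for
$G_\infty$. The constant $M$ is finite in any finite box, and it is bounded
independently of $L$ if the static correlations of the stress around a particle
are integrable. The inequalities below hold whatever the values of $\nu$ and
$M$.

\section{Bounds on overlap relaxation times}
\label{sec:overlap}

\subsection{Diverging dynamic length scale}
\label{sec:result}

Fix any $\tau>0$, set $q=Q^b(\tau)$, and introduce the lengths
\begin{equation}
b=r_{\rm cut}+\frac{l}{q},\qquad
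\ell=\frac14\left(\frac{q^3D_0\tau}{\nu l^2}\right)^{1/d}.
\label{eq:ell}
\end{equation}
Our main result is that, for $L\ge8\ell$ and every $z\ge l/2$ with $z+b\le\ell$,
\begin{subequations}
\label{eq:main}
\begin{eqnarray}
\Delta(z,\tau)&\ge&\frac{q^4T}{1728\,Ml^2}\;\frac{1}{z+b}\qquad\ \ (d=3),
\label{eq:main3}\\
\Delta(z,\tau)&\ge&\frac{q^4T}{192\,Ml^2}\;\ln\frac{\ell}{z+b}\qquad(d=2).
\label{eq:main2}
\end{eqnarray}
\end{subequations}
Since $\Delta$ is an average over $t$, the same bounds hold for the largest
value reached by the difference between $q_s(z,t)$ and its bulk counterpart.

To obtain relaxation times, take $\tau=\tau_s^b$. Reversibility gives
$Q(z,\tau)=\int d\mu(\omega)/(1+\omega\tau)$ with $\mu$ a probability measure
on $\omega\ge0$, so $0\le-\partial Q/\partial\ln\tau\le1/4$. Lowering $Q$ from
$q+\Delta$ to $q$ therefore requires
\begin{equation}
\ln[\tau_s(z)/\tau_s^b]\ge4\Delta(z,\tau_s^b).
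\label{eq:convert}
\end{equation}
In three dimensions this yields, for $z+b\le\ell$,
\begin{equation}
\ln\frac{\tau_s(z)}{\tau_s^b}\ge\frac{a}{z+b},\qquad
a=\frac{q^4T}{432\,Ml^2}.
\label{eq:tail}
\end{equation}
Neither $a$ nor $b$ involves the relaxation time, whereas $\ell$ is
proportional to $(\tau_s^b)^{1/3}$.

Suppose now that the profile obeys Eq.~(\ref{eq:ansatz}) at all distances, or
merely lies below $Be^{-z/\xi_{\rm dyn}}$. Comparison with
Eq.~(\ref{eq:tail}) at $z=\ell-b$ gives
\begin{equation}
\xi_{\rm dyn}\ge\frac{\ell-b}{\ln(B\ell/a)} .
\label{eq:xi}
\end{equation}
If $\nu$ stays bounded and $BM/T$ grows at most as a power of $\tau_s^b$, the
right-hand side is at least of order $(\tau_s^b)^{1/3}/\ln\tau_s^b$. The length
that governs the whole profile thus has to diverge with the relaxation time.
Similarly, if the profiles approach a master curve as $\tau_s^b\to\infty$
with $\nu$ and $M/T$ bounded, that curve cannot decay faster than $1/z$.

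In two dimensions, Eqs.~(\ref{eq:main2}) and (\ref{eq:convert}) give
\begin{equation}
\frac{\tau_s(z)}{\tau_s^b}\ge
\left(\frac{\ell}{z+b}\right)^{q^4T/(48Ml^2)} ,
\end{equation}
so the wall slows the dynamics by a finite factor even at distances of order
$(\tau_s^b)^{1/2}$.

\subsection{Derivation of the bound}
\label{sec:proof}

The idea is as follows. In a slow liquid, an initial force imbalance on a large
region is followed by a small displacement of the particle at its center. That
force is transmitted by the surrounding stress, and a fixed share of it comes
from the side of the wall. Once the wall is frozen, this share is a constant of
motion, and the particle keeps a better memory of its position.

To make this precise, let $r=\max_\alpha|r_\alpha|$ and $r_0=z+b$, and choose
$R$ with $r_0<R\le L/4$. Let $v(r)\in[0,1]$ be a Lipschitz function equal to 1
for $r\le r_0$ and to 0 for $r\ge R$. Define
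\begin{equation}
V=\int v^2d\vec{r},\qquad C=\int_{r_0}^R(2r)^{d-1}v'(r)^2\,dr .
\end{equation}
We will show that
\begin{equation}
\Delta(z,\tau)\ge\frac{q^4T}{24\,d^2Ml^2C}
\quad\text{if}\quad \nu V\le\frac{q^3D_0\tau}{4l^2},
\label{eq:general}
\end{equation}
and then choose $v$.

{\it A pair of cells.} Let
$\phi_{\vec{y}}=(1-\tau\mathcal{L})^{-1}f_{\vec{y}}$, where $\mathcal{L}$
generates the dynamics without a wall. This function of the initial
configuration is the probability of finding particle 1 in the cell $\vec{y}$
after an exponentially distributed time. Hence $0\le\phi_{\vec{y}}\le1$.
Multiplying $(1-\tau\mathcal{L})\phi_{\vec{y}}=f_{\vec{y}}$ by $\phi_{\vec{y}}$
and averaging, we have
\begin{equation}
\av{\phi_{\vec{y}}^2}+D_0\tau\,\av{\textstyle\sum_j|\nabla_j\phi_{\vec{y}}|^2}=q .
\label{eq:norm}
\end{equation}

By translation invariance,
$\av{f_{\vec{y}}\phi_{\vec{y}'}}=c(\vec{y}'-\vec{y})$. The function $c$ is the
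convolution of the probability density of the displacement with the Lipschitz
function $\prod_\alpha(1-|y_\alpha|/l)_+$, and so is continuously differentiable.
By cubic symmetry, $c(s)\equiv c(s\vec{e}_\alpha)$ is even and is the same for
each axis $\vec{e}_\alpha$. Moreover $c(0)=q$, and $\int c(s)\,ds\le l$ over one
period of the box, because $\int f_{s\vec{e}_\alpha}ds\le l$ in every
configuration. It follows that
\begin{equation}
-c'(s)\ge q^2/l\quad\text{for some }s\in[0,l/q].
\label{eq:slope}
\end{equation}
Otherwise we would have $c(s)>q-q^2|s|/l$ for $0<|s|\le l/q$, and the integral
would exceed $l$.

We fix such an $s$. For each axis $\alpha$, we denote by $f_\pm$ and $\phi_\pm$
the functions attached to the cells at $\pm s\vec{e}_\alpha/2$, and set
\begin{equation}
Y_\alpha=f_-\phi_+-f_+\phi_- .
\end{equation}
This measures the net transfer from one cell to the other. All of these cells
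lie in the region $r\le l/q$, which is more than $r_{\rm cut}$ away from the
region where $v\ne1$.

{\it Correlation between transfer and stress.} Consider the local translation
$\mathcal{D}_\alpha=\sum_jv(\vec{x}_j)\,\partial/\partial x_{j,\alpha}$.
Integration by parts against the Boltzmann weight gives
$\av{\mathcal{D}_\alpha\psi}=-\av{H_\alpha\psi}$, with
\begin{eqnarray}
H_\alpha&=&\sum_j\big[\partial_\alpha v(\vec{x}_j)+\beta v(\vec{x}_j)F_{j,\alpha}\big]
\nonumber\\
&=&\beta\sum_\gamma\int\delta\Pi_{\alpha\gamma}\,\partial_\gamma v\,d\vec{r}.
\label{eq:H}
\end{eqnarray}
For the second line we used $\vec{F}_{ij}=-\vec{F}_{ji}$, wrote
$v(\vec{x}_i)-v(\vec{x}_j)$ as an integral along the bond, and noted that
$\int\partial_\gamma v\,d\vec{r}=0$.

We apply this to $\psi=f_{\vec{y}}\phi_{\vec{y}'}$, where $\vec{y}$ is one of
our cells. As $v=1$ around it,
$\mathcal{D}_\alpha f_{\vec{y}}=-\partial f_{\vec{y}}/\partial y_\alpha$, and
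\begin{equation}
\av{H_\alpha f_{\vec{y}}\phi_{\vec{y}'}}
=-(\partial_\alpha c)(\vec{y}'-\vec{y})
-\av{f_{\vec{y}}\mathcal{D}_\alpha\phi_{\vec{y}'}} .
\label{eq:ward}
\end{equation}
Strictly speaking, one first smooths the edges of $f_{\vec{y}}$ by convolution.
The smoothing can then be removed because $\partial_\alpha c$ is continuous.

The last term is small when relaxation is slow. The Cauchy-Schwarz inequality,
with Eqs.~(\ref{eq:nu}) and (\ref{eq:norm}) and the condition in
Eq.~(\ref{eq:general}), gives
\begin{eqnarray}
\av{f_{\vec{y}}\mathcal{D}_\alpha\phi_{\vec{y}'}}^2
&\le&\av{f_{\vec{y}}\textstyle\sum_jv(\vec{x}_j)^2}\,
\av{\textstyle\sum_j|\nabla_j\phi_{\vec{y}'}|^2}\nonumber\\
&\le&\frac{\nu Vq}{D_0\tau}\le\left(\frac{q^2}{2l}\right)^2 .
\label{eq:error}
\end{eqnarray}
We use Eq.~(\ref{eq:ward}) for both terms of $Y_\alpha$. Since $c'$ is odd,
Eqs.~(\ref{eq:slope}) and (\ref{eq:error}) lead to
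\begin{equation}
\av{H_\alpha Y_\alpha}\ge-2c'(s)-q^2/l\ge q^2/l .
\label{eq:flux}
\end{equation}
Although $H_\alpha$ involves only the stress beyond $r_0$, this lower bound does
not decrease with $r_0$.

{\it The share of the wall.} The shell $r_0\le r\le R$ consists of $2d$
truncated pyramids, one for each face $\kappa$ of the cube. Restricting the
integral in Eq.~(\ref{eq:H}) to each of them gives
$H_\alpha=\sum_\kappa h^\kappa_\alpha$. Under a symmetry of the cube, $Y_\alpha$
and $h^\kappa_\alpha$ transform as vectors, while the faces are permuted. The sum
$\sum_\alpha\av{h^\kappa_\alpha Y_\alpha}$ is therefore the same for all faces,
and by Eq.~(\ref{eq:flux}) it is at least $q^2/(2l)$.

Take the face $r_d=-r$, which points toward the wall. For at least one axis
$\alpha$, the quantities $h=h^\kappa_\alpha$ and $Y=Y_\alpha$ satisfy
\begin{equation}
\av{hY}\ge\frac{q^2}{2dl}.
\label{eq:share}
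\end{equation}
In this pyramid $\nabla v$ is parallel to $\vec{e}_d$, and the integral of its
square is $C$. Equation~(\ref{eq:M}), averaged over the cell, thus gives
\begin{equation}
\av{f_\pm h^2}\le\beta MC .
\label{eq:hvar}
\end{equation}
A bond that meets the pyramid has both ends within $r_{\rm cut}$ of it.
Consequently $h$ depends only on the particles in the slab
\begin{equation}
W'=\{\vec{r}:\ -R-r_{\rm cut}\le r_d\le-r_0+r_{\rm cut}\}.
\end{equation}

{\it Trial functions.} We freeze $W'$, set $\theta=\lambda h$ with $\lambda$
real, and use in Eq.~(\ref{eq:var}) for $f_-$ and $f_+$ the respective functions
\begin{eqnarray}
\psi_-&=&\phi_-\cos\theta+\phi_+\sin\theta,\nonumber\\
\psi_+&=&\phi_+\cos\theta-\phi_-\sin\theta .
\end{eqnarray}
The angle $\theta$ does not depend on any mobile particle. The rotation
therefore preserves $\phi_-^2+\phi_+^2$, and also
$|\nabla_j\phi_-|^2+|\nabla_j\phi_+|^2$ for every mobile $j$. By
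Eq.~(\ref{eq:norm}), the quadratic terms subtracted in the two variational
expressions add up to at most $2q$.

For the linear terms, $|\partial^2\psi_\pm/\partial\theta^2|\le\sqrt2$ implies
$\psi_\mp\ge\phi_\mp\pm\theta\phi_\pm-\theta^2/\sqrt2$. Using
$\av{f_\pm\phi_\pm}=q$ and Eq.~(\ref{eq:hvar}), we obtain
\begin{eqnarray}
&&Q_{W'}[f_-]+Q_{W'}[f_+]-2q\nonumber\\
&&\qquad\ge2\lambda\av{hY}-2\sqrt2\,\lambda^2\beta MC .
\label{eq:gain}
\end{eqnarray}

The translation that brings either cell to the origin has length at most
$l/(2q)$. Since $r_0=z+b$ and $R+b\le L/2$, it maps $W'$ into $W_z$.
Equation~(\ref{eq:mono}) then gives $Q_{W'}[f_\pm]\le Q(z,\tau)$, so the
left-hand side of Eq.~(\ref{eq:gain}) is at most $2\Delta(z,\tau)$. Maximizing
over $\lambda$, we find
\begin{equation}
\Delta(z,\tau)\ge\frac{\av{hY}^2}{4\sqrt2\,\beta MC}.
\end{equation}
With Eq.~(\ref{eq:share}) and $4\sqrt2<6$, this proves Eq.~(\ref{eq:general}).

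{\it Choice of $v$.} For $d=3$ we take $R=2r_0$ and $v=2r_0/r-1$ in the shell.
Then $C=8r_0$ and $V=16r_0^3$, the condition in Eq.~(\ref{eq:general}) becomes
$r_0\le\ell$, and we obtain Eq.~(\ref{eq:main3}). For $d=2$ and $r_0<\ell$ we
take $R=\ell$ and $v=\ln(\ell/r)/\ln(\ell/r_0)$. Then $C=2/\ln(\ell/r_0)$ and
$V\le4\ell^2$, so the condition holds and we obtain Eq.~(\ref{eq:main2}). For
$r_0=\ell$ that bound reduces to $\Delta\ge0$. This completes the proof.

\subsection{Further properties of dynamic profiles}

The range $\ell$ was set by Eq.~(\ref{eq:error}), which allows all of the
gradient of $\phi$ to be carried by particles in the support of $v$. This
estimate improves if the profile is itself no larger than a $1/z$ tail. Suppose
that $d=3$, $L\ge12(z+b)$, and $\Delta(z',\tau)\le A/z'$ for
$b\le z'\le3(z+b)$, with $A\ge b$. We show in Appendix~\ref{sec:range} that
Eq.~(\ref{eq:main3}) then holds whenever
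\begin{equation}
z+b\le\frac{q^2}{240\,l}\left(\frac{D_0\tau}{\nu A}\right)^{1/2}.
\label{eq:sqrt}
\end{equation}
A tail of bounded amplitude thus extends to distances of order $\tau^{1/2}$.

Part of the result carries over to Newtonian dynamics. Let all particles have
mass $m$ and canonical initial conditions, with specular reflection at the wall.
Denote the time-averaged overlaps by $Q_{\rm N}$ and $Q_{\rm N}^b$. We show in
Appendix~\ref{sec:newton} that, for $D_0\tau=Tt^2/m$,
\begin{equation}
Q_{\rm N}(z,t)-Q_{\rm N}^b(t)\ge\Delta(z,\tau)-\big[Q_{\rm N}^b(t)-Q^b(\tau)\big].
\label{eq:newton}
\end{equation}
The bracket is a bulk quantity. It is small when $t$ and $\tau$ both lie on the
plateau and the plateau height is the same for the two dynamics, as simulations
comparing Newtonian and stochastic dynamics indicate \cite{Gleim}. Wherever the
bracket is negligible compared with Eq.~(\ref{eq:main}), the Newtonian plateau
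inherits the tail. Equation~(\ref{eq:newton}) does not bound the Newtonian
$\alpha$-relaxation time, for which we turn to a model.

\section{Parallel and perpendicular relaxation in a continuum model}
\label{sec:perppar}

The results of this section, unlike those above, rest on a physical assumption.
Far from the wall, we take the displacement of a particle to be the sum of two
independent parts. One is local and insensitive to the geometry. The other is the
Gaussian displacement of an incompressible viscoelastic medium, with creep
compliance $J(t)$, that does not slip at the wall. We neglect inertia, which
requires that shear momentum cross the distances of interest within a relaxation
time. A related description of bulk displacement correlations is given in
Ref.~\onlinecite{FlennerElastic}.

By the fluctuation-dissipation theorem, the Gaussian part has variance
$2TJ(t)G_{\alpha\alpha}$ along the axis $\alpha$. Here $G$ is the Stokes Green
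function at unit viscosity and coincident points. Let $\gamma_\alpha(z)$ be the
finite difference between $G_{\alpha\alpha}$ and its value in unbounded space.
The self-intermediate scattering function is then
\begin{equation}
F_s^\alpha(z,t)=F_s^\infty(t)\,e^{-k^2TJ(t)\gamma_\alpha(z)} .
\end{equation}
To first order in $\gamma_\alpha$, the time at which it reaches $1/e$ obeys
\begin{equation}
\ln\frac{\tau^\alpha(z)}{\tau^\infty}=-\Lambda\gamma_\alpha(z),\quad
\Lambda=\frac{k^2TJ}{|d\ln F_s^\infty/d\ln t|}\bigg|_{\tau^\infty}.
\end{equation}

Consider a slit of width $w$ and lateral period $L$, in $d=3$. For $z\le w/2$,
and up to terms exponentially small in $w/L$, Appendix~\ref{sec:green} gives
\begin{eqnarray}
\gamma_{||}&=&\frac{z(w-z)}{wL^2}-\frac{3\zeta}{16\pi L}
-\sum_{\vec{p}\ne0}\frac{3-2x+2x^2}{8pL^2}\,e^{-2x},\nonumber\\
\gamma_\perp&=&-\frac{\zeta}{8\pi L}
-\sum_{\vec{p}\ne0}\frac{1+2x+2x^2}{4pL^2}\,e^{-2x},
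\label{eq:gamma}
\end{eqnarray}
where $\vec{p}\in(2\pi/L)\mathbb{Z}^2$, $x=pz$ and $\zeta\simeq3.900$. For an
elongated periodic box of length $L_z$ with no wall and zero total momentum, the
sums are absent and $z(w-z)/w$ is replaced by $L_z/12$. Geometric factors of this
kind are known from finite-size corrections to diffusion constants
\cite{Botan,Vogele,Simonnin}. Here we apply them to structural relaxation.

For a single infinite wall the sums become integrals, and
\begin{equation}
\ln\frac{\tau^{||}(z)}{\tau^\infty}=\frac{3\Lambda}{32\pi z},\qquad
\ln\frac{\tau^{\perp}(z)}{\tau^\infty}=\frac{3\Lambda}{16\pi z},
\label{eq:lorentz}
\end{equation}
with the coefficients of Lorentz's wall correction to the mobility \cite{Happel}.
The model therefore realizes the same power of $z$ as the bound (\ref{eq:tail}).

The KA simulations of Ref.~\onlinecite{Hocky} have $L\simeq11.7$, $L_z=3L$ and
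$w\simeq32$. The model offers an explanation for three observations that were
left open there.

\begin{itemize}

\item Without a wall, $\tau^{||}/\tau^\perp$ was found to be about $0.85$. The
model gives $\ln(\tau^{||}/\tau^\perp)=-\Lambda[1/4-\zeta/(16\pi)]/L$, which has
the observed sign. Matching the value fixes $\Lambda\approx11$.

\item Relaxation at the center of the slit was faster than without a wall. This
follows from $w/4>L_z/12$. It does not conflict with Eq.~(\ref{eq:mono}), since
the center of mass of a Brownian bulk system is free to move.

\item The ratio $\tau^{||}(z)/\tau^\perp(z)$ had a maximum near $z=4$, insensitive
to the length of the box. By Eq.~(\ref{eq:gamma}), its slope has the sign of
$\sum_{\vec{p}\ne0}(x^2/2+x-1)e^{-2x}-1+2z/w$. This is positive at $z=L/5$ and
negative at $z=L/4$, which places a maximum between $2.3$ and $3$. The remaining
offset may reflect nearly arrested layers that displace the no-slip plane.

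\end{itemize}

With $\Lambda\approx11$, Eq.~(\ref{eq:lorentz}) predicts tails of about $0.33/z$
and $0.66/z$ in a wide box, or slowdowns of $3\%$ and $7\%$ at ten diameters from
the wall. In a narrow box the tail is hidden. Near the center one finds instead
\begin{equation}
\ln\frac{\tau^{||}(z)}{\tau^{||}(w/2)}\simeq\frac{\Lambda\,(w/2-z)^2}{wL^2},
\end{equation}
whose shape depends on the box and not on temperature. A length fitted to this
part of the profile saturates as soon as inertia becomes negligible. This suggests
that the long-distance anomaly which Ref.~\onlinecite{Hocky} associates with the
crossover temperature $T_s$ of Ref.~\onlinecite{FlennerTs} may depend on $w$.
We have not established this.

\section{Discussion and Conclusions}
\label{sec:conclusions}

We have proved that an amorphous wall perturbs a slow Brownian liquid over a
distance that grows at least as a power of the relaxation time. In three dimensions
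the perturbation is at least of order $1/z$ throughout this range. The saturation
reported in Ref.~\onlinecite{Hocky} therefore cannot extend to the whole profile of
such a liquid as the relaxation time diverges, unless the static quantities $\nu$
or $M/T$ grow rapidly. The renewed growth anticipated in Refs.~\onlinecite{Kob} and
\onlinecite{Hocky} is then unavoidable for the length in Eq.~(\ref{eq:xi}), and its
proof makes no use of cooperative rearrangements or amorphous order.

The numerical constants in our bounds are far from optimal. They do not constrain
data at the temperatures simulated in those studies, and realistic amplitudes come
only from the model of Sec.~\ref{sec:perppar}. The bounds also allow an exponential
term of saturating or non-monotonic range to dominate close to the wall, and such a
term may well reflect a change of mechanism at $T_c$. They show that it must
eventually be accompanied by a much longer-ranged contribution. For Newtonian
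dynamics, a proof at the $\alpha$-relaxation time remains open.

Simulations could separate the two contributions. The continuum model predicts that
widening the box moves the maximum of $\tau^{||}/\tau^\perp$ outward and uncovers
the tails in Eq.~(\ref{eq:lorentz}). Cage-relative coordinates \cite{Illing,Vivek}
should remove these tails to leading order. Equation~(\ref{eq:main2}) shows that
such a separation is especially relevant in two dimensions, the geometry of the
colloidal experiments of Ref.~\onlinecite{Nagamanasa}.

\appendix

\section{Range of the Tail}
\label{sec:range}

Inserting $\psi=\phi_{\vec{y}}$ in Eq.~(\ref{eq:var}) and using
Eq.~(\ref{eq:norm}) gives, for any $W$,
\begin{equation}
D_0\tau\,\av{\textstyle\sum_{j:\,\vec{x}_j\in W}|\nabla_j\phi_{\vec{y}}|^2}
\le Q_W[f_{\vec{y}}]-q .
\label{eq:energy}
\end{equation}
We use this to improve Eq.~(\ref{eq:error}) for $d=3$ and $R=2r_0$. Distances are
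measured in the maximum norm from the center $\vec{y}'$ of the cell attached to
$\phi_{\vec{y}'}$. The support of $v$ lies within $3r_0$ of this point. We cover it
by the cube of half-side $b$ and by the shells between $r_n=2^{n-1}b$ and $2r_n$,
for all $n\ge1$ with $r_n\le3r_0$.

Shell $n$ is contained in six walls, each at distance $r_n$ from $\vec{y}'$. By
Eq.~(\ref{eq:energy}) and cubic symmetry, its particles contribute at most
$6A/(r_nD_0\tau)$ to $\av{\sum_j|\nabla_j\phi_{\vec{y}'}|^2}$. By
Eq.~(\ref{eq:nu}), they contribute at most $64\nu r_n^3$ to
$\av{f_{\vec{y}}\sum_jv(\vec{x}_j)^2}$. For the central cube the corresponding
bounds are $q/(D_0\tau)\le A/(bD_0\tau)$ and $8\nu b^3$. We apply the
Cauchy-Schwarz inequality to each region separately. Since $\sum_nr_n\le6r_0-b$,
\begin{eqnarray}
|\av{f_{\vec{y}}\mathcal{D}_\alpha\phi_{\vec{y}'}}|
&\le&\sqrt{\frac{\nu A}{D_0\tau}}\Big(\sqrt8\,b+\sqrt{384}\sum_nr_n\Big)\nonumber\\
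&\le&120\,r_0\sqrt{\frac{\nu A}{D_0\tau}} .
\end{eqnarray}
Under the condition (\ref{eq:sqrt}) this is at most $q^2/(2l)$, and the rest of
Sec.~\ref{sec:proof} is unchanged.

\section{Newtonian Dynamics}
\label{sec:newton}

The Liouville operator $\mathcal{A}$ of the mobile particles is skew-adjoint. For
real $f$, only the symmetric part of its resolvent contributes to the overlap, so
\begin{eqnarray}
Q_{\rm N}(z,t)&=&\av{f(1-t^2\mathcal{A}^2)^{-1}f}\\
&=&\sup_\psi\big\{2\av{f\psi}-\av{\psi^2}-t^2\av{(\mathcal{A}\psi)^2}\big\}.\nonumber
\end{eqnarray}
We restrict the supremum to functions of the positions, which are unchanged by a
specular reflection. Averaging over the Maxwellian velocities gives
\begin{equation}
\av{(\mathcal{A}\psi)^2}=\frac{T}{m}\,
\av{\textstyle\sum_{j:\,\vec{x}_j\notin W_z}|\nabla_j\psi|^2}.
\end{equation}
The restricted supremum is thus Eq.~(\ref{eq:var}) with $D_0\tau=Tt^2/m$. Hence
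$Q_{\rm N}(z,t)\ge Q(z,\tau)$, which is Eq.~(\ref{eq:newton}).

\section{Green Function near a Wall}
\label{sec:green}

For a lateral wave vector $\vec{p}\ne0$, the flow component normal to both
$\vec{p}$ and the $z$ axis is governed by $p^2-\partial_z^2$ and vanishes at the
wall. Its Green function at coincident points is $G_t=(1-e^{-2x})/(2p)$. The other
two components derive from a stream function governed by $(p^2-\partial_z^2)^2$,
which vanishes at the wall together with its derivative. The corresponding kernel is
\begin{eqnarray}
4p^3K(z,z')&=&(1+p|z-z'|)\,e^{-p|z-z'|}\\
&&-[1+p(z+z')+2p^2zz']\,e^{-p(z+z')}.\nonumber
\end{eqnarray}
At $z=z'$, the components along $\vec{p}$ and along $z$ are
\begin{eqnarray}
G_l=\partial_z\partial_{z'}K&=&[1-(1-2x+2x^2)e^{-2x}]/(4p),\nonumber\\
G_z=p^2K&=&[1-(1+2x+2x^2)e^{-2x}]/(4p).\qquad
\end{eqnarray}
The parallel and perpendicular Green functions are the sums over $\vec{p}\neq0$ of
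$(G_t+G_l)/(2L^2)$ and $G_z/L^2$, plus the contribution of $\vec{p}=0$. Their
$z$-independent parts are compared with unbounded space through
\begin{equation}
\frac{1}{L^2}\sum_{\vec{p}\ne0}\frac1p-\int\frac{d^2p}{(2\pi)^2\,p}
=-\frac{\zeta}{2\pi L},
\end{equation}
where a common smooth cutoff is removed at the end. The number $-\zeta\simeq-3.900$
is the standard regularized value of $\sum_{\vec{n}\ne0}1/|\vec{n}|$ on the square
lattice.

At $\vec{p}=0$, incompressibility forbids perpendicular motion. Parallel motion is
governed by $-\partial_z^2$, whose Green function at coincident points is $z(w-z)/w$
between two walls. In a periodic box with the uniform mode removed, it is
$L_z^{-1}\sum_{n\ne0}(L_z/2\pi n)^2=L_z/12$. Collecting these terms gives
Eq.~(\ref{eq:gamma}).

\end{document}
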